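\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{ex}[defi]{Example}
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{cor}[defi]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\newcommand\fX{\mathfrak X}
\newcommand\fm{\mathfrak m}
\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\dZ{\mathbb Z}
\newcommand\Gs{\mathbb G_a^\sharp}
\newcommand\HT{\mathrm{HT}}
\newcommand\cotimes{\mathbin{\widehat\otimes}}
\newcommand\head[1]{\medskip\noindent\textbf{#1:}\ }
\DeclareMathOperator\Crys{Crys}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\Vect{Vect}
\DeclareMathOperator\End{End}
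\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spf{Spf}
\DeclareMathOperator\Spa{Spa}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\dlog{dlog}
\DeclareMathOperator\ev{ev}
\DeclareMathOperator*\colim{colim}

\title{Rational Hodge--Tate crystals and $v$-vector bundles\\ without good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth qcqs rigid space over a complete algebraically closed extension $C$ of $\mathbb Q_p$. We prove that rational Hodge--Tate crystals on the formal models of $X$, taken up to admissible blow-up, are equivalent to the $v$-vector bundles whose Sen eigenvalues are small for the K\"ahler seminorm. The equivalence preserves cohomology, and nothing is assumed about the reduction of $X$. For a fixed syntomic model with reduced special fibre, for instance a semistable one, we determine exactly which $v$-vector bundles come from crystals. The answer is not a pointwise condition and cannot be read off from the Hitchin base. Finally, we prove the conjecture of Qu and Yu on the smallness of crystals over geometric valuation rings.
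\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and overview}

Let $\fX$ be a $p$-adic formal scheme over $\cO_C$ with smooth generic fibre $X$, and let $\Crys(\fX)$ be its category of rational Hodge--Tate crystals. Evaluation on perfectoid rings gives a functor
\[ \Res:\Crys(\fX)\longrightarrow \Vect(X_v). \]
For smooth $\fX$, crystals are locally topologically nilpotent Higgs bundles \cite{Tian}. The functor $\Res$ is then fully faithful, and its image is given by a bound on the eigenvalues of the Sen operator \cite{MW,AHL1,AHL2}. This is the prismatic form of Faltings' small Simpson correspondence. With logarithmic structures, the small correspondence extends to semistable models \cite{SW}.

Qu and Yu \cite{QY} began the study of singular models. They asked for a description of crystals by classical objects, and for the full faithfulness and the essential image of $\Res$. For local complete intersections they identified crystals with connections on a prismatic envelope. For the models they call pre-smooth, they proved that $\Res$ is fully faithful on sufficiently small crystals, and that its image contains all bundles over some neighbourhood of the origin of the Hitchin base.

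We answer these questions in two forms: in the limit over all models of an arbitrary $X$, and on each fixed model of the kind considered in \cite{QY}. Both answers have the same source. On a singular model, a crystal is a differential equation with arbitrary analytic coefficients on a divided power polydisc over $X$. We show that the coefficients can be made constant, either by blowing up the model or by adding a direct summand to the crystal.

\subsection{Main results}

Put $\varpi=\zeta_p-1$. For a $v$-vector bundle $V$, let $\theta_V:V\to V\otimes\Omega_X$ be its geometric Sen operator, and put $\Theta_V=\varpi^{-1}\theta_V$.

\head{An example: the annulus}
Let $\fX=\Spf\cO_C\langle x,y\rangle/(xy-\pi)$ with $0\ne\pi\in\fm$. For $\lambda\in\fm$ there is a $v$-line bundle with $\Theta=\lambda\dlog x$. At every point of $X$, this form is small for the lattice $\Omega_\fX$ as soon as $|\lambda|<|\pi|^{1/2}$. But the bundle is a crystal on $\fX$ only when $|\lambda|<|\pi|$ (Example \ref{ex:node}). On the other hand, it is a crystal for every $\lambda\in\fm$ once the annulus is subdivided finely enough. The next two theorems explain these phenomena in general.

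\head{Crystals up to admissible blow-up}
Let $X$ be smooth and qcqs. Define
\[ \Crys(X)=\colim_{\fX}\Crys(\fX),\qquad R\Gamma_{\HT}(X,E)=\colim_{\fX}R\Gamma(\fX^{\HT},E), \]
where $\fX$ runs through the admissible formal models of $X$. Let $y\in X$ be a point of rank one, and let $K_y$ be a completed algebraic closure of its residue field. The image of $\Omega_\fX$ spans an $\cO_{K_y}$-lattice in $\Omega_X\otimes K_y$, which defines a norm $\|\cdot\|_{\fX,y}$. Put
\[ \|\cdot\|_y=\inf_\fX\|\cdot\|_{\fX,y}. \]
This is Temkin's K\"ahler seminorm \cite{Tem}, extended to $K_y$.

\begin{defi}
A $v$-vector bundle $V$ is \emph{K\"ahler-small} if, for every point $y$ of rank one, each joint eigenvalue $\tau\in\Omega_X\otimes K_y$ of $\Theta_V$ satisfies $\|\tau\|_y<1$.
\end{defi}

\begin{theo}\label{thm:limit}
For every smooth qcqs rigid space $X$ over $C$, the functor $\Res$ is an equivalence
\[ \Crys(X)\xrightarrow{\ \sim\ }\{\text{K\"ahler-small $v$-vector bundles on }X\}, \]
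and $R\Gamma_\HT(X,E)\cong R\Gamma(X_v,\Res E)$ for all $E$. The stack of all $v$-vector bundles on $X_{\text{\'et}}$ is the stackification of $\Crys(-)$.
\end{theo}

\head{Crystals on a fixed model}
We call $\fX$ a \emph{reduced syntomic model} if it is admissible and syntomic over $\cO_C$, with reduced special fibre and smooth generic fibre. Semistable formal schemes are examples. So are all the l.c.i.\ pre-smooth algebras of \cite[Theorem 1.8]{QY}: a $p$-torsion-free cotangent complex forces the special fibre to be generically smooth, hence reduced.

\begin{theo}\label{thm:fixed}
Let $\fX$ be a reduced syntomic model. Then $\Res:\Crys(\fX)\to\Vect(X_v)$ is fully faithful, and the following conditions on a $v$-vector bundle $V$ are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $V$ lies in the essential image of $\Res$.
\item Zariski locally on $\fX$, the bundle $V$ is a direct summand of a $v$-vector bundle $W$ with
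\[ \Theta_W=\sum_i\varphi_i\otimes\omega_i, \]
where $\omega_i\in\Omega_\fX$ and the $\varphi_i\in\End(W)$ commute and are topologically nilpotent.
\item $\fX$ is covered by affine opens $\Spf R$, with $A=R[1/p]$, over which the following holds. There are a finite commutative $A$-subalgebra $Z\subseteq\End(V)$ with $\Theta_V\in Z\otimes_A\Omega_A$, and a finite free $Z$-algebra $Z'$ of positive rank, such that $\Theta_V$ lies in the image of
\[ (Z')^{\circ\circ}\otimes_R\Omega_R\longrightarrow Z'\otimes_A\Omega_A. \]
\end{enumerate}
\end{theo}

The main point is (1)$\Rightarrow$(3). It implies that every crystal is locally a direct summand of one defined by a Higgs bundle with coefficients in the differentials of a smooth ambient space. For line bundles on a semistable model, the criterion becomes $\Theta_V\in\fm\,\Omega_\fX$ (Corollary \ref{cor:line}). In higher rank the algebra $Z$ matters. Already for the annulus, the essential image is not a union of Hitchin fibres and is not closed under extensions. In particular, the cohomological part of Theorem \ref{thm:limit} fails on a fixed model.

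For proper $X$, both theorems yield equivalences between crystals and explicit categories of Higgs bundles (Corollary \ref{cor:proper}).

\head{Geometric valuation rings}
A geometric valuation ring is a $p$-complete valuation ring $\cK^+$ over $\cO_C$ whose module of continuous differentials has finite rank. We use $a$-smallness in the sense of \cite[Definition 6.10]{QY}.

\begin{theo}\label{thm:val}
Every rational Hodge--Tate crystal on a geometric valuation ring $\cK^+$ is $p^{1/n}$-small for some $n\ge1$. In particular, \cite[Conjecture 1.6]{QY} holds, and $\Res$ is an equivalence from all such crystals onto the semilinear Galois representations whose Sen operator is strictly $\varpi$-topologically nilpotent in the sense of \cite[Definition 7.8]{QY}.
\end{theo}

\begin{rmk}[Links with previous results]
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For smooth $\fX$, Theorem \ref{thm:fixed} recovers the description of \cite{MW,AHL2}. For singular $\fX$ it replaces the two bounds of \cite{QY} by an exact answer.
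\item Arbitrary $v$-vector bundles are described by the Simpson gerbe of Bhatt and Zhang (see \cite{Bh}) and by the analytic Hodge--Tate stack \cite{ALRS}. These live on the generic fibre. Our question is which bundles come from formal models.
\item Several ideas are borrowed. Twisting over the spectral algebra is Heuer's method \cite{Heu}. Separating a connection into a Higgs part and a part along the envelope is taken from \cite[\S6.2]{QY}. Proposition \ref{prop:transfer} is a form of Dwork's transfer principle. The monic polynomials of $p$-power degree in Lemma \ref{lem:appell} are modelled on Heitmann's constructions of integral extensions \cite{Hei}.
\end{enumerate}
\end{rmk}

\begin{rmk}[Scope]
We define crystals by the Hodge--Tate stack. On syntomic models this agrees with the definition by the prismatic site used in \cite{QY}; we do not compare the two on other models. We also do not determine the essential image on a fixed model that is not reduced syntomic.
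\end{rmk}

\section*{Notations and conventions}

\begin{itemize}
\item \fbox{$\fm,\ \xi,\ \rho$}: $\fm$ is the maximal ideal of $\cO_C$. A fixed $\epsilon=(1,\zeta_p,\dots)$ and $\xi=([\epsilon]-1)/([\epsilon]^{1/p}-1)$ trivialize Tate and Breuil--Kisin twists. We put $\rho=|\varpi|=|p|^{1/(p-1)}$, so that $|\varpi^m/m!|\le1$.
\item \fbox{$B^\circ,\ B^{\circ\circ}$}: power-bounded and topologically nilpotent elements of a Banach algebra. A \emph{point} of $B$ is a point of its Berkovich spectrum.
\item \fbox{$B\{t\}$}: the divided power series $\sum b_\alpha t^\alpha/\alpha!$ in $t=(t_1,\dots,t_c)$ with $b_\alpha\in B$ and $b_\alpha\to0$.
\item \fbox{$\Omega$}: continuous differentials over $\cO_C$ or $C$.
\end{itemize}
Admissible means flat and locally of topologically finite type. Set-theoretic issues are handled by a cardinal cutoff, as in \cite{QY}.

\section{Preliminaries on Hodge--Tate crystals}

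\subsection{Crystals as connections}

Let $\fX^\HT$ be the Hodge--Tate stack of $\fX$ relative to $A_{\inf}(\cO_C)$ \cite{BL}.

\begin{defi}
A \emph{test object} is a map $\Spf B^+\to\fX^\HT$, where $B^+$ is a $p$-complete and $p$-torsion-free $\cO_C$-algebra. A \emph{crystal} $E\in\Crys(\fX)$ assigns a finite projective $B^+[1/p]$-module to each test object, compatibly with base change. The complex $R\Gamma(\fX^\HT,E)$ is the derived limit of these modules.
\end{defi}

Finite projective $B^+[1/p]$-modules satisfy $p$-completely flat descent (\cite[Theorem 7.8]{Mat}, \cite[Theorem 3.23]{QY}). Hence crystals and their cohomology satisfy Zariski descent on $\fX$. An integral perfectoid ring over $\fX$ gives a canonical point of $\fX^\HT$. This defines $\Res$ and the comparison map on cohomology.

A \emph{chart} is an admissible algebra $R$ with smooth generic fibre, together with units $x_1,\dots,x_n$ that generate it topologically. Charts form a basis of the topology of $\fX$. Write
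\[ R=\cO_C\langle x_1^{\pm1},\dots,x_n^{\pm1}\rangle/I,\quad N=I/I^2,\quad F=\bigoplus_iR\dlog x_i,\quad A=R[1/p]. \]
The sequence $N\to F\to\Omega_R\to0$ is exact, and $0\to N_A\to F_A\to\Omega_A\to0$ is split exact. We view $T_A=\Omega_A^\vee$ as a submodule of $A^n$.

Let $S=A_{\inf}\langle x^{\pm1}\rangle$ with $\delta(x_i)=0$, and let $\cD$ be the Hodge--Tate stack of $R$ relative to the prism $(S,\xi)$. We need the following facts from \cite{BL}.

\begin{prop}\label{prop:torsor}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item On discrete rings, $\cD$ is represented by $H^0$ of the derived Hodge--Tate cohomology of $R$ over $S$. The map $\cD\to\Spf(R)^\HT$ is a torsor under $G=\Hom(F,\Gs)=(\Gs)^n$.
\item $\cD\to\Spf R$ is a pseudo-torsor under $\Hom_R(N,\Gs)$, and $G$ acts through $N\to F$. If $\tilde f\in S$ lifts $f\in I$, then translation by $\lambda\in\Hom_R(N,\Gs)$ adds $\lambda(f)$ to the function $\tilde f/\xi$.
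\end{enumerate}
\end{prop}

\begin{proof}
The first assertion is \cite[Corollary 7.18]{BL}, together with \cite[Proposition 5.12]{BL} for the torus. For the second, $\overline{W(B)}\to B$ is a square-zero extension by $B\Gs$ \cite[Construction 5.10]{BL}. So the fibres of $\cD$ are pseudo-torsors under
\[ \operatorname{Map}(\mathbb L_{R/(S/\xi)},B\Gs)=\Hom_R(N,\Gs). \]
A point of $\cD(B)$ provides $w\in W(B)$ with $\xi w=\tilde f$, and $\tilde f/\xi$ is the zeroth Witt component of $w$. Translation adds to $w$ the element $\lambda(f)$ of $\ker(\xi)=\Gs(B)$.
\end{proof}

Let $D^+$ be the $p$-completed torsion-free quotient of $\cO(\cD)$, and put $D=D^+[1/p]$. The action of $G$ gives commuting $R$-linear derivations $\partial_1,\dots,\partial_n$ of $D^+$. We write $d=\sum\partial_i\dlog x_i$.

\begin{cor}\label{cor:conn}
$\Crys(\Spf R)$ is the category of finite projective $D$-modules $E$ with a $d$-connection $\nabla=\sum\nabla_i\dlog x_i$ such that the $\nabla_i$ commute and $\nabla^\alpha e\to0$ as $|\alpha|\to\infty$ for each $e\in E$. Cohomology is computed by $(E\otimes_R\bigwedge^\bullet F,\nabla)$.
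\end{cor}

\begin{proof}
The pullback of $\cD$ to a test object is a $G$-torsor, hence a $p$-completely flat cover. Its map to $\cD$ factors through $D^+$. By descent, crystals are $G$-equivariant finite projective $D$-modules, and their cohomology is that of $G$. The translation into connections and de Rham complexes is \cite[\S4.1]{QY}.
\end{proof}

For syntomic $R$ this is the description of crystals on the prismatic site in \cite[Theorem 1.12]{QY}, so the two definitions agree. If $R\to R'$ is a map of charts and the coordinates of $R'$ extend those of $R$, pullback of crystals is pullback of connections along $D\to D'$.

\subsection{The toric tower and the Sen operator}

Put $X=\Spa A$ and $B_m=A[x_1^{1/p^m},\dots,x_n^{1/p^m}]$. This is a finite free \'etale $A$-algebra. Let $P$ be the completion of $\bigcup B_m$ for the spectral norm. Then $X_\infty=\Spa P$ is Zariski closed in the perfectoid torus, so it is affinoid perfectoid \cite[\S II.2]{Sch2}. It is a torsor over $X$ under $\Gamma=\dZ_p^n$. Hence $v$-vector bundles on $X$ are continuous semilinear representations of $\Gamma$ on finite projective $P$-modules. We have $P^{p^m\Gamma}=B_m$ \cite{Sch1}.

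The $\delta$-map $S\to A_{\inf}(P^\circ)$, $x_i\mapsto[x_i^\flat]$, gives a point $\ev\in\cD(P^\circ)$. Since $([\epsilon]^{a}-1)/\xi\equiv a\varpi\bmod\xi$, the element $\gamma_a\in\Gamma$ translates $\ev$ by $\varpi a\in G(P^\circ)$. As in \cite[Proposition 5.31]{QY}, we obtain
\begin{equation}\label{eq:action}
(\Res E)(X_\infty)=E\otimes_{D,\ev}P,\qquad \gamma_a(e\otimes b)=\exp\Bigl(\varpi\sum a_i\nabla_i\Bigr)e\otimes\gamma_a(b).
\end{equation}

\begin{lemma}\label{lem:base}
For $m\gg0$ there is a point of $\cD(B_m^\circ)$.
\end{lemma}

\begin{proof}
Choose generators $f_1,\dots,f_r$ of $I$ and a section of $A^r\to N_A$. Combining the functions $\tilde f_j/\xi$ gives an $A$-linear map $s:N_A\to D$, and translation by $\lambda$ adds $\lambda$ to $s$. Since $P^\circ$ is $p$-torsion-free, a point of $\cD(P^\circ)$ is determined by its composite with $s$.

By density we can write $\ev\circ s=z+\lambda$, with $z:N_A\to B_m$ and $\lambda(N)\subseteq pP^\circ$. The ideal $pP^\circ$ has divided powers, so we may translate $\ev$ by $-\lambda$. The resulting point has composite $z$ with $s$. It is therefore fixed by $p^m\Gamma$, and so it is defined over $B_m^\circ$.
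\end{proof}

Fix $B=B_m$ and such a \emph{base point}. By Proposition \ref{prop:torsor}, it identifies $D_B=D\otimes_AB$ with the completed divided power algebra of $N\otimes_RB^\circ$, with $p$ inverted. Three consequences will be used.
\begin{enumerate}[label=(D\arabic*)]
\item Each $\nu\in N$ gives $t_\nu\in D_B$ that vanishes at the base point, has bounded divided powers, and satisfies $dt_\nu=\nu$. Moreover $d(D)\subseteq D\otimes N_A$.
\item $D_B$ embeds in $\widehat D_B=\prod_j\Sym^jN_B$. The map $d:\Sym^jN_B\to\Sym^{j-1}N_B\otimes F$ is injective for $j>0$.
\item If a section of a finite projective $D_B$-module with connection is horizontal and vanishes at the base point, then it is zero. This follows from (D2) by looking at its leading term. In particular $D^{d=0}=A$.
\end{enumerate}

We use geometric Sen theory in the following form \cite[Theorems 1.0.3 and 1.0.4, and the corollary following them]{RC}.
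\begin{enumerate}[label=(S\arabic*)]
\item $\theta_V$ is a Higgs field, functorial in $V$ and $X$. It vanishes if and only if $V$ comes from a vector bundle on $X$.
\item Let $\gamma_1,\dots,\gamma_n$ be the standard generators of $\Gamma$. Locally on $X$, the locally analytic vectors $w\in V(X_\infty)$ generate $V$, and they satisfy
\[ \theta_V(w)=\sum_i(\log\gamma_i)(w)\otimes\dlog x_i. \]
\end{enumerate}
For the tower of $\dim X$ \'etale coordinates, (S2) is the definition of $\theta_V$, and it fixes our sign. The general case follows by the Leibniz rule, since the Sen operator kills locally analytic functions.

For $k\in T_A$, the operator $\sum k_i\nabla_i$ is a $D$-linear endomorphism of the crystal $E$, by (D1). The vectors $e\otimes1$ in \eqref{eq:action} are analytic, so (S2) gives
\begin{equation}\label{eq:sen}
\Theta_{\Res E}(k)=\sum_ik_i\nabla_i\qquad(k\in T_A).
\end{equation}

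\subsection{Constant crystals}

Let $M$ be a finite projective $A$-module with commuting topologically nilpotent endomorphisms $\varphi_1,\dots,\varphi_n$. The \emph{constant crystal} $E(M,\varphi)$ is $M\otimes_AD$ with $\nabla_i=\varphi_i+\partial_i$.

\begin{lemma}\label{lem:twist}
A $v$-vector bundle $W$ on $X$ is the restriction of a constant crystal if and only if $\Theta_W=\sum\varphi_i\dlog x_i$ for commuting topologically nilpotent $\varphi_i\in\End(W)$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq:sen}. Conversely, the formula
\[ \gamma_a*w=\exp\Bigl(-\varpi\sum a_i\varphi_i\Bigr)\gamma_aw \]
defines a new continuous semilinear action on $W(X_\infty)$, hence a $v$-vector bundle $W_0$. The locally analytic vectors are unchanged, and $\log\gamma_i$ is replaced by $\log\gamma_i-\varpi\varphi_i$. Thus $\theta_{W_0}=0$ by (S2).

By (S1), $W_0$ comes from a finite projective $A$-module $M$. The $\varphi_i$ preserve $M$ and are topologically nilpotent on it. By \eqref{eq:action}, $\Res E(M,\varphi)=W$.
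\end{proof}

\section{Crystals up to admissible blow-up}

Fix a smooth qcqs $X$ and a point $x$ of the adic space $X$, of any rank. Let $d_0=\dim_xX$. A \emph{chart around $x$} is a chart that is open in some model of $X$ and whose generic fibre contains $x$. These form a filtered system, in which transition maps enlarge the set of coordinates. The colimit of the rings $R$ is $\cO_{X,x}^+$.

\subsection{Making a crystal constant}

\begin{lemma}\label{lem:torsion}
The colimit of $\Omega_R$ over the charts around $x$ is $p$-torsion-free.
\end{lemma}

\begin{proof}
The group $\Omega_R[p]$ is naturally a quotient of $H^{-1}(\mathbb L_{R/\cO_C}\otimes^{\mathbf L}\dZ/p)$. We have $\cO_{X,x}^+/p=k(x)^+/p$, and all these rings are flat over $\cO_C$. So the colimit of the latter groups is $H^{-1}(\mathbb L_{k(x)^+/\cO_C}\otimes^{\mathbf L}\dZ/p)$. This vanishes, because the cotangent complex of a valuation ring over $\cO_C$ is $p$-completely flat (\cite[\S6.5]{GR}, \cite{Bou}; see \cite[Corollary 7.2]{QY}).
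\end{proof}

Let $R$ be a chart around $x$. Since $k(x)^+$ is a valuation ring, we can number the coordinates so that
\begin{equation}\label{eq:basis}
\dlog x_1,\dots,\dlog x_{d_0}\ \text{ is a basis of }\ \sum_ik(x)^+\dlog x_i\subseteq\Omega_X\otimes k(x).
\end{equation}

\begin{prop}\label{prop:constant}
There is a chart $R\to R'$ around $x$ such that $\dlog x_1,\dots,\dlog x_{d_0}$ is a basis of $\Omega_{A'}$ and the following hold.
\begin{enumerate}[label=(\arabic*)]
\item The pullback to $R'$ of every crystal on $R$ is constant, of the form $E(M,\varphi)$ with $\varphi_i=0$ for $i>d_0$.
\item The map $(D\otimes\bigwedge^\bullet N_A,d)\to(D'\otimes\bigwedge^\bullet N'_{A'},d)$ is zero on cohomology in positive degrees.
\end{enumerate}
\end{prop}

\begin{proof}
Below, $i$ runs over $1,\dots,d_0$ and $j$ over $d_0+1,\dots,n$. By \eqref{eq:basis}, we can choose $R'$ so that the $\dlog x_i$ form a basis of $\Omega_{A'}$ and $\dlog x_j=\sum_ic_{ji}\dlog x_i$ in $\Omega_{A'}$, with $c_{ji}\in R'$. By Lemma \ref{lem:torsion}, after enlarging $R'$ these relations hold in $\Omega_{R'}$. Thus
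\[ \nu_j=\dlog x_j-\sum_ic_{ji}\dlog x_i\in F' \]
lies in the image of $N'$. Choose a base point for $R'$ over a finite \'etale $A'$-algebra $B$. By (D1), there are $t_j\in D'_B$ that vanish at the base point, have bounded divided powers, and satisfy $dt_j=\nu_j$.

\emph{Proof of (1).} Let $E$ be a crystal on $R$ and $E'=E\otimes_DD'$. Write the composite $E'\to E'\otimes F'\to E'\otimes\Omega_{A'}$ as $\sum_i\varphi_i\dlog x_i$. The $\varphi_i$ are $D'$-linear and commute with each other and with the connection. For $e\in E$ we have
\[ \varphi_i(e)=\nabla_ie+\sum_jc_{ji}\nabla_je. \]
Hence $\varphi_i^m(e)\in\sum_{|\alpha|=m}R'\,\nabla^\alpha e$, and $\varphi_i$ is topologically nilpotent.

Consider the connection $\nabla^0=\nabla-\sum_i\varphi_i\dlog x_i$ on $E'$. For $e\in E$ we have $\nabla^0e=\sum_j(\nabla_je)\,\nu_j$. With multi-indices $\alpha$ in the variables $j$, the series
\[ \iota(e)=\sum_\alpha\frac{(-t)^\alpha}{\alpha!}\nabla^\alpha e \]
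converges in $E'_B$. It is killed by $\nabla^0$, and it has the same value as $e$ at the base point. Together with (D3), this shows that $M_B=\ker(\nabla^0|E'_B)$ maps isomorphically onto the fibre of $E'_B$ at the base point.

The same holds for the dual crystal. The pairing between the two modules of horizontal sections takes values in $B$ by (D3), and it is perfect because it is perfect on the fibre. So $M_B\otimes_BD'_B\to E'_B$ has a left inverse. Its cokernel is finite projective with zero fibre. The base change of this cokernel to $\widehat D'_B$ vanishes by Nakayama's lemma, so the cokernel vanishes by (D2).

Put $M=\ker(\nabla^0|E')$. Since $B$ is faithfully flat over $A'$, we have $M\otimes_{A'}B=M_B$. Hence $M$ is finite projective and $M\otimes_{A'}D'=E'$. The $\varphi_i$ preserve $M$, so $E'=E(M,\varphi)$.

\emph{Proof of (2).} Apply the construction to $E=D$. By (D3), $\iota(g)\in B$ for all $g\in D$. Rearranging an unconditionally convergent double series gives
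\[ g=\sum_\alpha\iota(\partial^\alpha g)\,\frac{t^\alpha}{\alpha!}\quad\text{in }D'_B. \]
The $\nu_j$ form a basis of $N_A\otimes_AA'$. So the map in (2), after base change to $B$, factors through the de Rham complex of the abstract algebra $B\{t_{d_0+1},\dots,t_n\}$. That complex is a resolution of $B$ by the divided power Poincar\'e lemma. We conclude by faithful flatness.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

A finite cover of $X$ by quasi-compact opens comes from an open cover of some model, and admissible blow-ups of open subschemes extend \cite{BoL}. Therefore $\Crys(-)$ and $R\Gamma_\HT$ satisfy descent for such covers. So do $v$-vector bundles and their cohomology. It suffices to prove the first two assertions on stalks at each $x\in X$.

\head{Cohomology and full faithfulness}
By Proposition \ref{prop:constant}(1), we may assume that $E=E(M,\varphi)$ on a chart $R$ around $x$, where $\dlog x_1,\dots,\dlog x_{d_0}$ is a basis of $\Omega_A$ and $\varphi_i=0$ for $i>d_0$. On every further chart $R'$, this basis splits $F'_{A'}$ as $\Omega_{A'}\oplus N'_{A'}$. The complex of Corollary \ref{cor:conn} becomes
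\[ \Bigl(M\otimes\bigwedge\nolimits^\bullet\Omega_A,\varphi\Bigr)\otimes_A\Bigl(D'\otimes\bigwedge\nolimits^\bullet N'_{A'},d\Bigr). \]
By (D3) and Proposition \ref{prop:constant}(2), the colimit of the second factor is quasi-isomorphic to $\cO_{X,x}$. So the stalk of $R\Gamma_\HT$ is the stalk of the Koszul complex of $\varphi$ on $M$. That complex computes the cohomology of $(\Gs)^{d_0}$ with values in $M$.

What remains is the standard toric calculation. Take a neighbourhood $U$ of $x$ on which $(x_1,\dots,x_{d_0})$ is a composite of rational embeddings and finite \'etale maps. Such neighbourhoods are cofinal. Put $M_U=M\otimes_A\cO(U)$. By \eqref{eq:action} and \cite[\S4]{Sch1}, the comparison map is
\[ R\Gamma((\Gs)^{d_0},M_U)\to R\Gamma(\dZ_p^{d_0},M_U)\to R\Gamma\Bigl(\dZ_p^{d_0},\widehat{\bigoplus}_\beta M_U\,x^\beta\Bigr)=R\Gamma(U_v,\Res E), \]
where $\beta\in(\dZ[1/p]\cap[0,1))^{d_0}$ and $\gamma_i$ acts on $M_U$ by $\exp(\varpi\varphi_i)$.

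Choose a norm on $M_U$ with all $|\varphi_i|<1$. The first map is an isomorphism because the operators $(\exp(\varpi\varphi_i)-1)/(\varpi\varphi_i)$ are invertible. On a summand with $\beta\ne0$, some $\gamma_i-1$ acts by $\zeta\exp(\varpi\varphi_i)-1$, where $\zeta\ne1$ is a $p$-power root of unity. Since $|\exp(\varpi\varphi_i)-1|<\rho\le|\zeta-1|$, this operator has an inverse of norm at most $\rho^{-1}$. So the second map is an isomorphism too.

This proves the comparison of cohomology. Taking $H^0$ of internal $\Hom$ gives full faithfulness.

\head{The essential image}
By Proposition \ref{prop:constant} and Lemma \ref{lem:twist}, the restriction of a crystal locally has $\Theta=\sum\varphi_i\dlog x_i$. Here the $\varphi_i$ commute and are topologically nilpotent, and the $x_i$ are units on a model. So it is K\"ahler-small.

Conversely, let $V$ be K\"ahler-small, and let $y$ be the rank one generization of $x$. Choose a model $\fX$ such that $\|\tau\|_{\fX,y}<1$ for each of the finitely many eigenvalues $\tau$ at $y$. Choose a chart in $\fX$ around $x$, numbered as in \eqref{eq:basis}. Near $x$, write $\Theta_V=\sum_{i\le d_0}\varphi_i\dlog x_i$. The $\varphi_i\in\End(V)$ commute.

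The forms $\dlog x_1,\dots,\dlog x_{d_0}$ are also a basis of the lattice at $y$. Hence the non-leading coefficients of the characteristic polynomials of the $\varphi_i$ have absolute value less than $|b|$ at $y$, for some $b\in\fm$. They are functions on $X$, so they are bounded by $|b|$ on a neighbourhood of $x$. There the $\varphi_i$ are topologically nilpotent, by the Cayley--Hamilton theorem. By Lemma \ref{lem:twist}, $V$ is a crystal on a chart around $x$.

\head{\'Etale stackification}
Let $V$ be any $v$-vector bundle on the generic fibre of a chart. A splitting of $F_A\to\Omega_A$ gives $\Theta_V=\sum\varphi_i\dlog x_i$ with commuting $\varphi_i\in\End(V)$. On $\Spa B_m$ this equals $\sum p^m\varphi_i\dlog x_i^{1/p^m}$, which is K\"ahler-small for $m\gg0$. Thus $\Res$ is fully faithful on every qcqs space \'etale over $X$, and it is \'etale locally essentially surjective. \qed

\section{Crystals on a reduced syntomic model}

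Let $\fX$ be a reduced syntomic model. It is covered by \emph{standard charts}, that is, charts in which $I$ is generated by a Koszul regular sequence $f_1,\dots,f_c$ \cite[Proposition 7.13]{QY}. Fix one. Then $N=R^c$, and $N\to F$ is the $n\times c$ matrix $J=(x_i\,\partial f_j/\partial x_i)$.

Let $B$ be either $P$ with base point $\ev$, or some $B_m$ with a base point from Lemma \ref{lem:base}. Proposition \ref{prop:torsor} gives
\[ D_B:=D\cotimes_AB=B\{t_1,\dots,t_c\},\qquad\partial_it_j=J_{ij}. \]

Below, $g$ denotes a $c\times c$ minor of $J$ that is nonzero modulo $\fm$. Put $R_g=R\langle g^{-1}\rangle$, and let a subscript $g$ denote completed base change to $R_g$. Choose left inverses $\sigma$ of $J$ over $A$ and $\sigma_g$ of $J$ over $R_g$.

\subsection{Transfer from the Shilov boundary}

\begin{lemma}\label{lem:max}
Let $Z$ be a finite torsion-free $A$-algebra. The spectral seminorm of any $b\in Z$ is attained at a point where $|g|=1$ for some $g$. Consequently $B\to\prod_gB_g$ is isometric, for $B=B_m$ and for $B=P$.
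\end{lemma}

\begin{proof}
Since $R/\fm R$ is reduced, $R=A^\circ$, and the Shilov points of $A$ correspond to the generic points of the special fibre. The special fibre is smooth at these points, so at each of them some $g$ has absolute value $1$.

Every irreducible component of $Z$ dominates a component of $A$. We may therefore assume that $A$ and $Z$ are domains. As $A$ is normal, the minimal polynomial $T^r+\sum a_lT^{r-l}$ of $b$ has coefficients in $A$. The maximum of $|b|$ above a point $z$ of $A$ is $\max_l|a_l(z)|^{1/l}$, and this is largest at a Shilov point. The assertion for $P$ follows from that for the $B_m$ by density.
\end{proof}

Let $E$ be a crystal, $E_B=E\otimes_DD_B$, and $M$ the fibre of $E_B$ at $t=0$. We regard $\nabla=(\nabla_i)$ as a column vector and put
\[ \Delta=\sigma\nabla,\qquad\omega=(1-J\sigma)\nabla,\qquad\Delta_g=\sigma_g\nabla,\qquad\nu_g=\sigma_g\omega. \]
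Then
\begin{equation}\label{eq:split}
\nabla=\omega+J\Delta,\qquad\Delta_g=\Delta+\nu_g,\qquad\omega-J\nu_g=(1-J\sigma_g)\nabla.
\end{equation}
The rows of $1-J\sigma$ lie in $T_A$. By \eqref{eq:sen}, the $\omega_i$ are endomorphisms of the crystal, and $\sum\omega_i\dlog x_i$ is the operator $\Theta$. Both $\Delta$ and $\Delta_g$ are integrable connections for the derivations $\partial/\partial t_j$.

Put $\widehat E=E_B\otimes_{D_B}B[[t]]$. Taking formal $\Delta$-horizontal sections gives an isomorphism
\[ \iota:M[[t]]\xrightarrow{\ \sim\ }\widehat E. \]
It commutes with all endomorphisms of $(E_B,\nabla)$. Define $\iota_g$ over $B_g$ in the same way, using $\Delta_g$. By \eqref{eq:split},
\begin{equation}\label{eq:iota}
\iota_g=\iota\circ\exp(-\nu_g\cdot t).
\end{equation}

\begin{prop}\label{prop:transfer}
\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item $\iota_g$ and its inverse are defined over $B_g\{t\}$.
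\item Evaluation at $t=0$ is a bijection $E_B^{\nabla=0}\to M^{\omega=0}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The module $M$ is generated by the images $\bar e$ of elements $e\in E$, and
\[ \iota_g(\bar e)=\sum_\alpha\frac{(-t)^\alpha}{\alpha!}\Delta_g^\alpha e. \]
The matrix $\sigma_g$ is integral, so $\Delta_g^\alpha e\in\sum_{|\beta|=|\alpha|}R_g\nabla^\beta e$. These terms tend to zero, and the series converges. The inverse of $\iota_g$ is the transpose of the corresponding map for $E^\vee$.

(2) Injectivity holds because $E_B\subseteq\widehat E$. Let $m\in M^{\omega=0}$. By \eqref{eq:split}, $\iota(m)$ is killed by $\nabla$. Write $E_B$ as a direct summand of $B\{t\}^r$, and expand
\[ \iota(m)=\sum b_\alpha t^\alpha/\alpha!,\qquad b_\alpha\in B^r. \]
By \eqref{eq:iota} we have $\iota(m)=\iota_g(m)$ for each $g$. So $b_\alpha\to0$ in each $B_g^r$ by (1), and hence in $B^r$ by Lemma \ref{lem:max}. Thus $\iota(m)\in E_B$.
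\end{proof}

\begin{cor}\label{cor:ff}
$\Res:\Crys(\fX)\to\Vect(X_v)$ is fully faithful.
\end{cor}

\begin{proof}
By Zariski descent and internal $\Hom$, it suffices to compare global sections on a standard chart. Take $B=P$, so that $M=(\Res E)(X_\infty)$. Let $\Gamma$ act on $E_P$ through $P$ alone.

By the Hodge--Tate filtration, $D^+$ is topologically free over $R$. Hence $E_P^\Gamma=E$. For $s\in E_P$, formula \eqref{eq:action} gives
\[ \gamma_a(\ev s)=\ev\Bigl(\exp\bigl(\varpi\textstyle\sum a_i\nabla_i\bigr)\gamma_as\Bigr). \]
So the bijection $E_P^{\nabla=0}\to M^{\omega=0}$ is $\Gamma$-equivariant. By (S2), $M^\Gamma\subseteq M^{\omega=0}$. Taking invariants gives $E^{\nabla=0}=M^\Gamma$.
\end{proof}

\subsection{The essential image}

Let $E$ be a crystal on the standard chart, and let $V=\Res E$. Take $B=B_m$ with a base point. Put $\cE=\End(E,\nabla)=\End(V)$, and let $Z$ be its centre. Then $\omega\in Z^n$. By flat base change and Proposition \ref{prop:transfer}(2),
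\[ \cE_B:=\cE\otimes_AB=\End(E_B,\nabla)=\End_B(M,\omega). \]
So $\cE$ and $Z$ are finite and torsion-free over $A$, and $Z_B=Z\otimes_AB$ is the centre of $\cE_B$. An endomorphism of $M$ that commutes with $\cE_B$ commutes with $\omega$, and therefore lies in $\cE_B$. Thus
\begin{equation}\label{eq:bicomm}
\End_{\cE_B}(M)=Z_B.
\end{equation}

The entries of $\omega-J\nu_g\in Z_{B,g}^n$ are $R_g$-linear combinations of the $\nabla_i$, by \eqref{eq:split}. They act topologically nilpotently on $M_g$. Since $Z_{B,g}$ is a closed subalgebra of $\End(M_g)$, we get
\begin{equation}\label{eq:small}
\omega-J\nu_g\in(Z_{B,g}^{\circ\circ})^n.
\end{equation}
So $\Theta_V$ has a small lift near each Shilov point. We have to approximate the various $\nu_g$ by a single tuple of algebraic functions. The next lemma extracts the necessary information from $E$.

\begin{lemma}\label{lem:Y}
There is $Y\in Z_B[[t]]$ with $Y(0)=1$ such that, for every $g$,
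\[ \exp(\nu_g\cdot t)\,Y(t)\in Z_{B,g}\langle t/\varpi\rangle. \]
\end{lemma}

\begin{proof}
Let $O=B\langle t/\varpi\rangle$. This is a noetherian ring, and it receives a map from $B\{t\}$. The $O$-module
\[ H=\Hom_{\cE_B\otimes_BO}(M\otimes_BO,\ E_B\otimes_{D_B}O) \]
is finitely generated. As $O\to B[[t]]$ is flat, the $t$-adic completion of $H$ is $\Hom_{\cE_B[[t]]}(M[[t]],\widehat E)$, which contains $\iota$. Choose $h\in H$ congruent to $\iota$ modulo $(t_1,\dots,t_c)$, and put $Y=\iota^{-1}\circ h$. Then $Y(0)=1$, and $Y\in Z_B[[t]]$ by \eqref{eq:bicomm}.

By \eqref{eq:iota}, $\exp(\nu_g\cdot t)Y=\iota_g^{-1}\circ h$. By Proposition \ref{prop:transfer}(1), this lies in $\End(M_g)\langle t/\varpi\rangle$. Its coefficients lie in the closed subalgebra $Z_{B,g}$.
\end{proof}

\begin{lemma}\label{lem:appell}
For a sufficiently large power $q$ of $p$, there are monic polynomials $Q_1,\dots,Q_c\in Z_B[w]$ of degree $q$ with the following property. At each point of $Z_{B,g}$, every root $w$ of $Q_j$ satisfies $|w-\nu_{g,j}|<1$.
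\end{lemma}

\begin{proof}
Fix $j$. Let $Y_j(s)$ be the restriction of $Y$ to the $j$-th coordinate axis, and define
\[ Q_j(w)=q!\cdot\bigl(\text{coefficient of }s^q\text{ in }e^{ws}\,Y_j(s)\bigr). \]
This is monic of degree $q$, because $Y_j(0)=1$.

Fix $g$ and put $\nu=\nu_{g,j}$. Write $e^{\nu s}Y_j(s)=\sum_lb_ls^l$. Then $b_0=1$, and $|b_l|\rho^l\to0$ by Lemma \ref{lem:Y}. From $e^{ws}Y_j=e^{(w-\nu)s}\sum b_ls^l$ we obtain
\begin{equation}\label{eq:Q}
Q_j(w)=(w-\nu)^q+\sum_{l=1}^q\frac{q!}{(q-l)!}\,b_l\,(w-\nu)^{q-l}.
\end{equation}

Let $q=p^a$. For $0<i<q$ we have $|q-i|=|i|$, so $|q!/(q-l)!|=|q|\,|(l-1)!|$. The sum of the base $p$ digits of $l-1<q$ is at most $a(p-1)$. Legendre's formula therefore gives $|(l-1)!|\le\rho^{l-1}|q|^{-1}$. Hence
\[ \Bigl|\frac{q!}{(q-l)!}\Bigr|\le\min\bigl(|q|,\ \rho^{l-1}\bigr)\qquad(1\le l\le q). \]

Choose $L$ such that $\rho^{l-1}|b_l|<1$ for $l>L$. Then choose $q$ such that $|q|\,|b_l|<1$ for $1\le l\le L$. This can be done simultaneously for the finitely many $j$ and $g$. All the non-leading coefficients in \eqref{eq:Q} now have norm less than $1$, and the assertion follows.
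\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Full faithfulness is Corollary \ref{cor:ff}. By descent, all three conditions are Zariski local.

(1)$\Rightarrow$(3). On a standard chart, take $Z$ as above and put
\[ Z'=Z_B[w_1,\dots,w_c]/(Q_1(w_1),\dots,Q_c(w_c)). \]
This is a free $Z$-module whose rank is a power of $p$. The vector $\varphi=\omega-Jw\in(Z')^n$ lifts $\Theta_V$. At a point of $Z'$ with $|g|=1$, we have
\[ \varphi=(\omega-J\nu_g)-J(w-\nu_g). \]
Both terms have norm less than $1$ there, by \eqref{eq:small} and Lemma \ref{lem:appell}. By Lemma \ref{lem:max}, the entries of $\varphi$ are topologically nilpotent.

(3)$\Rightarrow$(2). Put $W=V\otimes_ZZ'$. This is a finite direct sum of copies of $V$. The algebra $Z'$ acts on it, and $\Theta_W$ is the action of $\Theta_V\in Z'\otimes_A\Omega_A$ by (S1). Elements of $(Z')^{\circ\circ}$ act topologically nilpotently.

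(2)$\Rightarrow$(1). On a chart, express the $\omega_i$ as $R$-linear combinations of the $\dlog x_i$. By Lemma \ref{lem:twist}, $W$ is the restriction of a constant crystal. By full faithfulness, the projector onto $V$ lifts to a projector of that crystal. Its image is a crystal that restricts to $V$.
\end{proof}

The proof gives a more precise statement. \emph{If $V$ is a crystal, then condition (3) holds on every standard chart, with $Z$ the centre of $\End(V)$ and $Z'$ of $p$-power rank.}

\subsection{Line bundles, semistable curves and proper spaces}

A reduced ring of characteristic $p$ that is weakly normal contains every element of its total ring of fractions whose $p$-th power it contains. Normal crossing schemes are weakly normal.

\begin{cor}\label{cor:line}
Assume that the special fibre of $\fX$ is weakly normal. A $v$-line bundle $V$ is a crystal on $\fX$ if and only if $\Theta_V$ is a section of $\fm\,\Omega_\fX$.
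\end{cor}

\begin{proof}
Sufficiency follows from Theorem \ref{thm:fixed}. For necessity, work on a standard chart, where $Z=A$. Let $Z'$ be as above, free of $p$-power rank $r$, and let $\varphi\in((Z')^{\circ\circ})^n$ lift $\Theta_V$.

Choose a lift $\omega\in A^n$ of $\Theta_V$ of minimal norm. It exists because submodules of finite free modules over Tate algebras are strictly closed \cite[\S5.2.7]{BGR}. Suppose that $|\omega|=|\lambda|\ge1$, with $\lambda\in C$. Write $(\omega-\varphi)/\lambda=Jw$ with $w\in(Z')^c$.

At the points above a Shilov point $\eta$ with $|g(\eta)|=1$, the vector $w$ is congruent to $\sigma_g\omega/\lambda$ modulo elements of absolute value less than $1$. As $\eta$ varies, the residues of these vectors define a vector $\bar\nu$ over the total ring of fractions of $R/\fm R$. It satisfies $\bar J\bar\nu=\overline{\omega/\lambda}$.

The norm $\mathrm{Nm}_{Z'/A}(w_j)$ lies in $R$ and reduces to $\bar\nu_j^{\,r}$. By weak normality, $\bar\nu$ lifts to some $\nu\in R^c$. Then $\omega-\lambda J\nu$ is a lift of smaller norm, a contradiction. Hence $\omega\in\fm R^n$.
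\end{proof}

\begin{ex}\label{ex:node}
Let $R$ be the standard chart obtained from $\cO_C\langle x,y\rangle/(xy-\pi)$ by inverting $1+x$ and $1+y$. Then $\Omega_R=(x,y)\dlog x$. For a topologically nilpotent matrix $\phi$ over $A$, let the generator of the Galois group of the tower $x^{1/p^\infty}$ act by $\exp(\varpi\phi)$. This defines a $v$-vector bundle $V_\phi$ with $\Theta=\phi\dlog x$.

\emph{The criterion is not pointwise.} Let $\phi=\lambda\in\fm$. Since $R/(x,y)=\cO_C/\pi$, Corollary \ref{cor:line} says that $V_\lambda$ is a crystal if and only if $|\lambda|<|\pi|$. However, $\|\lambda\dlog x\|_{\fX,z}=|\lambda|/\max(|x(z)|,|y(z)|)$, which is less than $1$ at every point $z$ whenever $|\lambda|<|\pi|^{1/2}$.

\emph{The criterion does not factor through the Hitchin base.} Let $|\pi|^{1/2}\le|\lambda|<1$ and $f=\lambda(x-y)$. Since $f\dlog x=\lambda(dx+dy)$, the bundle $V_0\oplus V_f$ is a crystal. Put
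\[ \phi=\begin{pmatrix}0&1\\0&f\end{pmatrix}. \]
Then $V_\phi$ is an extension of $V_f$ by $V_0$, and has the same Sen eigenvalues as $V_0\oplus V_f$. We claim that it is not a crystal.

The matrix $\phi$ has a cyclic vector, so $\End(V_\phi)=A[\phi]=A[w]/(w(w-f))$. If $V_\phi$ were a crystal, we would have $\phi=x\alpha-y\beta$ with $\alpha,\beta\in(Z')^{\circ\circ}$, for a finite free $A[\phi]$-algebra $Z'$ of positive rank.

On $Z'/(\phi)$ we have $\alpha/y=\beta/x$. At each Shilov point either $|x|=1$ or $|y|=1$, so Lemma \ref{lem:max} gives $|\alpha|<|y|$ everywhere on $Z'/(\phi)$. On $Z'/(\phi-f)$ we have $(\alpha-\lambda)/y=(\beta-\lambda)/x$, and likewise $|\alpha-\lambda|<|y|$ everywhere. A point of $Z'$ above $x=y=\pi^{1/2}$, $\phi=0$ lies on both loci. There we get $|\lambda|<|\pi|^{1/2}$, a contradiction.

In particular, for the crystal $E$ that restricts to $V_f^\vee$, the map $H^1(\fX^\HT,E)\to H^1(X_v,V_f^\vee)$ is not surjective.
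\end{ex}

\begin{cor}\label{cor:proper}
Let $X$ be smooth and proper. Choose a lift of $X$ to $B_{\mathrm{dR}}^+/\xi^2$ and an exponential for $C$.
\begin{enumerate}[label=(\arabic*)]
\item $\Crys(X)$ is equivalent to the category of Higgs bundles $(H,\theta)$ on $X$ whose eigenvalues $\tau$ satisfy $\|\tau\|_y<\rho$ at every point $y$ of rank one.
\item If $\fX$ is a reduced syntomic model of $X$, then $\Crys(\fX)$ is equivalent to the category of Higgs bundles for which $\varpi^{-1}\theta$ satisfies condition (3) of Theorem \ref{thm:fixed}, with $\End(H,\theta)$ in place of $\End(V)$.
\end{enumerate}
\end{cor}

\begin{proof}
Heuer's equivalence \cite[Theorem 1.1]{Heu} between Higgs bundles and $v$-vector bundles sends $(H,\theta)$ to a twist $V$ of $H$ by an invertible module over the algebra generated by the coefficients of $\theta$. It identifies $\theta$ with $\theta_V$, up to a sign convention. Endomorphisms of $V$ commute with $\theta_V$, so the twist identifies $\End(H,\theta)$ with $\End(V)$ over every open subset. Now apply Theorems \ref{thm:limit} and \ref{thm:fixed}.
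\end{proof}

\section{Crystals on geometric valuation rings}

\begin{proof}[Proof of Theorem \ref{thm:val}]
Let $S$ be the completed polynomial ring over $A_{\inf}$ with one variable $T_u$ for each $u\in\cK^+$, and put $\delta(T_u)=0$. Let $D^+$ be the Hodge--Tate cohomology of $\cK^+$ over $S$. We have an exact sequence
\[ 0\to N\to F\to\Omega\to0 \]
of $p$-completely flat $\cK^+$-modules, where $F$ is topologically free on the $dT_u$ and $\Omega=\Omega_{\cK^+}$ \cite[Corollary 7.2]{QY}.

By \cite[Theorem 1.12]{QY}, a crystal is a finite projective $D^+[1/p]$-module $E$ with a topologically nilpotent integrable connection $\nabla:E\to E\cotimes F$. We also use \cite[Proposition 6.12]{QY}, which says two things. The derivation of $D^+$ takes values in $D^+\cotimes N$. Every topologically nilpotent integrable connection with values in $N$ is the base change of its finite projective $\cK^+[1/p]$-module of horizontal sections.

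The composite $\Theta:E\to E\cotimes\Omega$ is therefore $D^+$-linear. Choose a finitely generated $D^+$-lattice $E^+\subseteq E$. Applying topological nilpotence to its generators, we find $m\ge1$ such that the $m$-th iterate satisfies
\[ \Theta^m(E^+)\subseteq p\,E^+\cotimes\Omega^{\cotimes m}. \]
Put $a=p^{1/n}$ with $n>2m$. By \cite[Theorem 7.3]{QY}, there are $u_1,\dots,u_r\in\cK^+$ such that the $du_i$ form a basis of $\Omega[1/p]$ and $a\Omega\subseteq\sum\cK^+du_i$. Write $\Theta=\sum\varphi_i\,du_i$. The $\varphi_i$ commute with each other and with $\nabla$. For $|\alpha|=m$ we have
\[ (a^{-1}\varphi)^\alpha(E^+)\subseteq pa^{-2m}E^+. \]
So the operators $a^{-1}\varphi_i$ are topologically nilpotent.

The connection $\nabla^0=\nabla-\sum\varphi_i\,dT_{u_i}$ is integrable and takes values in $E\cotimes N$. It is the difference of two commuting topologically nilpotent operators, so it is topologically nilpotent with respect to $F$. It is then topologically nilpotent with respect to $N$, because each $N^{\cotimes l}\to F^{\cotimes l}$ has $p$-completely flat cokernel. Hence $E=M\otimes D^+$ with $M=\ker\nabla^0$, and the $\varphi_i$ preserve $M$.

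By \cite[Proposition 5.30]{QY}, $E$ is the crystal attached to the Higgs bundle $(M,\sum\varphi_i\,dT_{u_i})$. This Higgs field is topologically nilpotent for the lattice $\sum a\cK^+dT_{u_i}$. So $E$ is $a$-small by \cite[Theorem 6.13]{QY}.

The conjecture is the special case of crystals pulled back from a topologically finitely generated algebra. The last assertion of the theorem follows from \cite[Theorem 7.10]{QY}, which gives the stated equivalence on the union of the categories of $p^{1/n}$-small crystals.
\end{proof}

\end{document}
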